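\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Quasi-stationary distributions for a stochastic chemostat by weighted time averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the stochastic chemostat of Collet, Mart\'inez,
M\'el\'eard and San Mart\'in has a quasi-stationary distribution. It is
obtained as a limit of weighted time averages of the process started from a
single point. The proof uses the Markov property, Dynkin's formula and
Prokhorov's theorem, and no fixed point or spectral theorem. The original
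growth condition on the death rate is not needed. One degenerate case must be
excluded, and we show that the original statement fails there.
\end{abstract}

\section{Introduction}

The chemostat goes back to Monod \cite{monod} and to Novick and Szilard
\cite{ns}. It is a stirred vessel in which bacteria feed on a nutrient that is
supplied continuously while the culture is drained. To describe small
populations, Crump and O'Young \cite{CY} coupled a birth and death process for
the bacteria with a differential equation for the nutrient. Such a population
eventually dies out, and its state before extinction is described by
quasi-stationary distributions.

\medskip
Collet, Mart\'inez, M\'el\'eard and San Mart\'in \cite{CMMS} added a death rate
$d(y)$ depending on the nutrient concentration $y$, and a maintenance
consumption $\eta$. Their main result, Theorem 4.1, assumes that
$d(y)=O(y^{-\sigma})$ near $0$ for some $\sigma<1$. It asserts that a
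quasi-stationary distribution exists, and that one can be found under which
the nutrient does not exceed its input concentration $y^*$. Their proof feeds a
Lyapunov function, and a survival estimate uniform in the initial state, into
a fixed point theorem from \cite{CMMS11}. For $d=0$, $\eta=0$ and a smooth,
large enough birth rate, Cloez and Fritsch \cite{CF} later obtained
uniqueness and exponential convergence through delicate hitting time
estimates. A general existence criterion for processes killed outside a
relatively compact set, based on the Green kernel and Tychonoff's fixed point
theorem, is given in \cite{BCOV}.

\medskip
In this note we prove existence by averaging. We start from one bacterium with
the nutrient at equilibrium, and average the law of the surviving process over
time, with a weight that nearly compensates for extinction. Three short lemmas
show that the averages are almost invariant, that they are tight, and that one
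may pass to the limit. We need no uniform survival estimate, no
irreducibility, no extinction theorem and no condition on the growth of $d$.

\medskip
We exclude only the case where bacteria die as soon as the nutrient runs out
and the inflow cannot maintain even one of them. There the second assertion of
\cite[Theorem 4.1]{CMMS} is false, so our condition is necessary and
sufficient.

\medskip
The ingredients have precedents. The scheme is that of Krylov and Bogoliubov,
and quasi-stationary measures were obtained from Ces\`aro means by Asselah and
Castell \cite{AC}, following \cite{FKMP}. Modifying a weight to force
divergence at the critical exponent is Patterson's device \cite{Pat}; see also
\cite{DU}. Our Lyapunov function is one of the terms of the function used in
\cite{CF}. Working with an integrated kernel rather than the semigroup, and
the way we return to the semigroup, are as in \cite{BCOV}. Regularity along
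flow lines is a standard tool for piecewise deterministic processes
\cite{Davis}.

\medskip
Section 2 recalls the model, and Section 3 collects three observations on
extinction. The theorem is stated and proved in Section 4.

\section{The Population-Nutrient Process}

The process is $Z(t)=(N(t),Y(t))$, where $N$ is the number of bacteria and $Y$
is the nutrient concentration. We fix constants $D,y^*,R>0$ and $\eta\ge0$,
and write $\NN^*=\{1,2,\dots\}$. The rules, including those at $Y=0$, are
taken from \cite[Sections 2 and 3]{CMMS}.

\medskip
\noindent$\bullet$ Each individual gives birth at rate $b(Y)$. The function
$b$ is continuous, non-decreasing and bounded by $b_\infty$, with $b(0)=0$ and
$b(y)>0$ for $y>0$.

\medskip
\noindent$\bullet$ Each individual disappears at rate $D+d(Y)$. The function
$d:\RR_+\to[0,\infty]$ is continuous, non-increasing, and finite on
$(0,\infty)$.

\medskip
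\noindent$\bullet$ While $N=n$ and $Y>0$, the nutrient solves $Y'=G_n(Y)$,
where
$$
G_n(y)=D(y^*-y)-n\Big(\frac{b(y)}{R}+\eta\Big).
$$

\noindent$\bullet$ If $d(0)=\infty$, the whole population dies when $Y$
reaches $0$. If $d(0)<\infty$, the nutrient stays at $0$ while
$n\eta\ge Dy^*$, and otherwise leaves $0$ according to the same equation.

\medskip
For $n\ge1$ the function $G_n$ is continuous and strictly decreasing, with
$G_n(y^*)<0$. Let $y_n$ be its zero if $n\eta<Dy^*$, and let $y_n=0$
otherwise. Then, while $N=n$, \emph{the nutrient moves monotonically towards
$y_n$, with velocity $G_n$, and stays at $y_n$ if it gets there.} If $y_n>0$
then $G_{n+1}(y_n)<0$, so
\begin{equation}\label{order}
y_n>0\quad\Longrightarrow\quad y_{n+1}<y_n .
\end{equation}

Births are dominated by those of a Yule process of rate $b_\infty$, so there
are finitely many jumps in bounded time. Let $T_0$ be the extinction time.
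Started in
$$
E=\{(n,y):\ n\ge1,\ 0\le y\le y^*,\ d(y)<\infty\},
$$
the process remains in $E$ until $T_0$. We denote the total death rate and the
total jump rate by
$$
q(n,y)=n\,(D+d(y)),\qquad r(n,y)=n\,b(y)+q(n,y).
$$
Both are continuous on $E$. Whether or not $d(0)$ is finite, \emph{the sets
$\{q\le k\}$ are compact subsets of $E$.} For bounded measurable $f$ on $E$
we put
$$
P_tf(x)=\EE_x\big(f(Z(t));\,T_0>t\big),\qquad
Uf(x)=\int_0^\infty e^{-t}P_tf(x)\,dt .
$$

The generator of $Z$ is
\begin{align*}
\LL V(n,y)={}&n\,b(y)\big(V(n+1,y)-V(n,y)\big)
+q(n,y)\big(V(n-1,y)-V(n,y)\big)\\
&+\mathbf 1_{y\ne y_n}\,G_n(y)\,\partial_yV(n,y).
\end{align*}
We use the strong Markov property and Dynkin's formula (see \cite{Davis}), the
latter in the following form. Let $V$ be $C^1$ in $y$, let $w$ be continuous
and piecewise $C^1$, and let $\tau$ be a bounded stopping time before which
$Z$ stays in a fixed compact subset of $E$. Then
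\begin{equation}\label{dynkin}
\EE_x\big(w(\tau)V(Z(\tau))\big)
=w(0)V(x)+\EE_x\int_0^\tau\big(w'(t)V+w(t)\LL V\big)(Z(t))\,dt .
\end{equation}

\section{Extinction and Survival}

First, extinction is possible from every state. The $n$ initial individuals
may all be washed out before any of them gives birth, so
\begin{equation}\label{die}
\PP_{(n,y)}(T_0\le1)\ge e^{-nb_\infty}(1-e^{-D})^n>0 .
\end{equation}

Next, consider the condition
\begin{equation}\tag{H}\label{H}
d(0)<\infty\qquad\text{or}\qquad\eta<Dy^* .
\end{equation}
It says exactly that the point $z=(1,y_1)$ belongs to $E$. Started from $z$,
the process does not move until its first jump, so
$e^{-r(z)t}\le\PP_z(T_0>t)\le1$. Under \eqref{H} we can therefore define
\begin{equation}\label{lambda}
\lambda=\sup\Big\{\theta\in\RR:\ \int_0^\infty e^{\theta t}\,
\PP_z(T_0>t)\,dt<\infty\Big\}\in[0,r(z)] .
\end{equation}

Finally, if \eqref{H} fails, then $G_n(y)\le-Dy$ for all $n\ge1$. Hence, when
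$Y(0)\le y^*$,
\begin{equation}\label{starve}
Y(t)\le y^*e^{-Dt}\quad\text{on }\{T_0>t\}.
\end{equation}

\section{Construction of a Quasi-Stationary Distribution}

A probability measure $\nu$ on $\NN^*\times\RR_+$ is a \emph{quasi-stationary
distribution} if, for every $t\ge0$, we have $\PP_\nu(T_0>t)>0$ and
$\PP_\nu(Z(t)\in\cdot\mid T_0>t)=\nu$.

\begin{theorem}\label{main}
There is a quasi-stationary distribution carried by $\NN^*\times[0,y^*]$ if
and only if \eqref{H} holds. In that case the number $\lambda$ in
\eqref{lambda} is positive, and there is a probability measure $\nu$ on $E$
such that $\nu P_t=e^{-\lambda t}\nu$ for all $t\ge0$.
\end{theorem}

Thus both assertions of \cite[Theorem 4.1]{CMMS} hold under \eqref{H}, however
fast $d$ grows at $0$. Condition \eqref{H} is not stated there, but it is used:
for unbounded $d$, the proof relies on a bound $y(t)\ge ct$ for the nutrient
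with one bacterium, which requires $\eta<Dy^*$. For example, $d(y)=y^{-1/2}$
and $\eta=2Dy^*$ satisfy the stated hypothesis, yet every population with
$Y(0)\le y^*$ is extinct by time $1/D$. When \eqref{H} fails, we make no claim
about quasi-stationary distributions that charge $\{y>y^*\}$.

\medskip
The proof rests on three lemmas, in which we assume \eqref{H}. For
$0<\eps<1$ and $A\ge1$, put
$$
w(t)=e^{\lambda t}\min\big(e^{\eps t},Ae^{-\eps t}\big)\quad(t\in\RR),
\qquad m=\int_0^\infty w(t)\,\PP_z(T_0>t)\,dt .
$$
By \eqref{lambda}, $m$ is finite, and by monotone convergence $m\to\infty$ as
$A\to\infty$. For each $\eps$ we fix $A$ so that $m\ge1/\eps$, and we define a
probability measure $\nu_\eps$ on $E$ by
$$
\nu_\eps(f)=\frac1m\int_0^\infty w(t)\,P_tf(z)\,dt .
$$
Note that $w(0)=1$, that $w\le1$ on $(-\infty,0]$, and that $\log w$ is
piecewise linear with slopes $\lambda\pm\eps$.

\begin{lemma}\label{almost}
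For every measurable $f:E\to[0,1]$,
$$
\frac{\nu_\eps(f)}{1+\lambda+\eps}-\eps\ \le\ \nu_\eps(Uf)\ \le\
\frac{\nu_\eps(f)}{1+\lambda-\eps}\,.
$$
\end{lemma}

\begin{proof}
By the semigroup property, for $s\ge0$,
$$
\nu_\eps(P_sf)=\frac1m\int_0^\infty w(t-s)P_tf(z)\,dt
-\frac1m\int_0^s w(t-s)P_tf(z)\,dt .
$$
The ratio $w(t-s)/w(t)$ lies between $e^{-(\lambda+\eps)s}$ and
$e^{-(\lambda-\eps)s}$, and the subtracted term lies between $0$ and
$s/m\le\eps s$. Hence
$$
e^{-(\lambda+\eps)s}\nu_\eps(f)-\eps s\le\nu_\eps(P_sf)\le
e^{-(\lambda-\eps)s}\nu_\eps(f).
$$
Multiply by $e^{-s}$ and integrate over $s\ge0$.
\end{proof}

\begin{lemma}\label{tight}
We have $\sup_\eps\nu_\eps(q)<\infty$. In particular, the family $(\nu_\eps)$
is tight on $E$.
\end{lemma}

\begin{proof}
Let $V(n,y)=2^ne^{Ry}$. The velocity of the nutrient is at most
$Dy^*-nb(y)/R$; this includes the case where it rests at $0$, since $b(0)=0$.
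So consumption cancels the births:
$$
\frac{\LL V}{V}\le nb(y)-\frac q2+R\Big(Dy^*-\frac{nb(y)}R\Big)
=RDy^*-\frac q2 .
$$
Put $c=RDy^*+\lambda+1$. There is a constant $C>0$ such that, on $E$,
$$
(\lambda+1)V+\LL V\le(c-q/2)\,V\le C-q .
$$
Indeed, the set $\{q\le2c\}$ is compact, and outside it
$(c-q/2)V\le2c-q$ because $V\ge2$.

Apply \eqref{dynkin} at $\tau_k=k\wedge T_0\wedge\inf\{t:q(Z(t))>k\}$. Its
left side is non-negative and $w'\le(\lambda+1)w$, so
$$
\EE_z\int_0^{\tau_k}w(t)\,q(Z(t))\,dt
\le V(z)+C\,\EE_z\int_0^{\tau_k}w(t)\,dt\le V(z)+Cm .
$$
Now $\tau_k\uparrow T_0$, because $q(Z)$ is bounded on $[0,t]$ for each
$t<T_0$. Letting $k\to\infty$ and dividing by $m\ge1$ gives
$\nu_\eps(q)\le V(z)+C$. Tightness follows since the sets $\{q\le k\}$ are
compact.
\end{proof}

\begin{lemma}\label{cont}
If $f:E\to[0,1]$ is continuous, then so is $h=Uf:E\to[0,1]$.
\end{lemma}

\begin{proof}
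Set $h(0,\cdot)=0$ and
$$
g(n,y)=f(n,y)+n\,b(y)\,h(n+1,y)+q(n,y)\,h(n-1,y),
$$
so that $0\le g\le1+r$. Let $x_s$ be the position at time $s$ of the process
started from $x\in E$ if no jump occurs, and let
$e_x(t)=\exp\big(-\int_0^t(1+r(x_s))\,ds\big)$. As long as $x_t\in E$,
conditioning on the first jump gives
\begin{equation}\label{first}
h(x)=\int_0^te_x(s)\,g(x_s)\,ds+e_x(t)\,h(x_t).
\end{equation}

\emph{Away from $y_n$.} The integral in \eqref{first} lies in $[0,1-e_x(t)]$,
so $|h(x)-h(x_t)|\le1-e_x(t)$. Let $I$ be a compact interval with
$\{n\}\times I\subset E$ and $y_n\notin I$. On $I$, the rate $r(n,\cdot)$ is
bounded and $G_n$ is bounded away from $0$. Given $y,y'\in I$, the flow thus
carries one of them to the other, within $I$, in time $O(|y-y'|)$. Hence
$h(n,\cdot)$ is Lipschitz on $I$. So for every $n$, the function $h(n,\cdot)$
is continuous except possibly at $y_n$.

\emph{At $y_n$.} We argue by induction on $n$, starting from $h(0,\cdot)=0$.
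Suppose that $h(n-1,\cdot)$ is continuous and that $(n,y_n)\in E$. The
function $b(\cdot)\,h(n+1,\cdot)$ is continuous at $y_n$. If $y_n>0$, this
follows from \eqref{order} and the previous paragraph; if $y_n=0$, it holds
because $b(0)=0$ and $h$ is bounded. Therefore $g(n,\cdot)$ is continuous at
$y_n$.

For $x=(n,y)\in E$, the path $x_s$ stays in the segment joining $x$ to
$(n,y_n)$. Let $t\to\infty$ in \eqref{first}. Since
$\int_0^\infty e_x(s)(1+r(x_s))\,ds=1$, we find that $h(x)$ is an average of
$g/(1+r)$ over this segment. As $y\to y_n$, it therefore tends to the value of
$g/(1+r)$ at $(n,y_n)$, which is $h(n,y_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{H}. By Lemma \ref{tight} and Prokhorov's theorem, $\nu_\eps$
converges weakly, along some sequence $\eps\to0$, to a probability measure
$\nu$ on $E$. By Lemmas \ref{almost} and \ref{cont},
$$
\nu(f)=(1+\lambda)\,\nu(Uf)
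$$
for every continuous $f:E\to[0,1]$. Both sides are finite measures in $f$, so
the identity holds for all bounded measurable $f$. Applied to $P_tf$, it shows
that $v(t)=e^{-t}\nu(P_tf)$ satisfies
$$
v(t)=(1+\lambda)\int_t^\infty v(s)\,ds .
$$
Hence $v(t)=e^{-(1+\lambda)t}v(0)$, that is,
$\nu(P_tf)=e^{-\lambda t}\nu(f)$. Taking $f=1$ gives
$\PP_\nu(T_0>t)=e^{-\lambda t}$. So $\nu$ is quasi-stationary, and $\lambda>0$
by \eqref{die}.

Conversely, suppose that \eqref{H} fails. By \eqref{starve}, a
quasi-stationary distribution carried by $\NN^*\times[0,y^*]$ would be carried
by $\{y\le y^*e^{-Dt}\}$ for every $t$, hence by $\{y=0\}$. This is
impossible, because $d(0)=\infty$ and extinction from these states is
immediate.
\end{proof}

\end{document}
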